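# Percolation exponents for fracture propagation in strongly diluted elastic networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Fracture of a strained, randomly diluted elastic network obeying Newton's equations is studied analytically. Simulations by Ray and Date indicated that the connectivity length of the vacancy clusters diverges at a time $t_c$ with exponent $\nu=0.83\pm0.06$, independent of the dilution $p$, which would define a new universality class. We prove two results. First, in their model, a finite-size exponent common to an interval of dilutions must satisfy $\nu\ge1$ if $t_c(p)$ is continuous and not constant there. Second, we solve the limit of strong dilution, $p\to1/2$, when the breaking thresholds have a scatter, for example a Gaussian of arbitrarily small width. We find $t_c$ with its exact prefactor. Outside a window of vanishing relative width around $t_c$, the connectivity length and the mean cluster masses are asymptotically equal to those of ordinary percolation at an explicit time-dependent density. With the arm exponents of percolation this gives $\nu=4/3$, $z=91/36$ and $d_f=91/48$.

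# 1. INTRODUCTION

A solid may fail through one crack or through the merging of many, depending on the strength of its disorder [1]. For slowly loaded networks, infinite disorder reduces fracture to a percolation process [2]. Simulations and scaling arguments for finite disorder indicate percolation-like behaviour up to a crossover length [3,4]. These studies assume mechanical equilibrium between breaks, so they say nothing about the growth of fracture in real time.

Ray and Date [5] studied that growth by molecular dynamics, on a square network with a fraction $p$ of its bonds removed. Let $\mathcal C$ be the vacancy cluster of a given point at time $t$, and put

$$\chi=\langle|\mathcal C|\rangle,\qquad s_c=\frac{\langle|\mathcal C|^2\rangle}{\chi},\qquad \xi^2=\frac1\chi\Big\langle\sum_{x\in\mathcal C}|x|^2\Big\rangle. \qquad (1)$$

Here $\xi$ is their connectivity length, and $s_c$ measures the cut-off mass of the cluster distribution. They described the approach to a critical time by

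$$\xi\sim(t_c-t)^{-\nu},\qquad s_c\sim(t_c-t)^{-z}. \qquad (2)$$

On $100\times100$ networks they obtained $\nu=0.83\pm0.06$ and a fractal dimension $d_f=1.85\pm0.05$, consistent with an earlier estimate $z=1.64\pm0.1$. The values did not appear to depend on $p$, and they proposed a new universality class. We know of no rigorous result on these exponents.

In this paper we first carry the bound of Harris [6] and of Chayes, Chayes, Fisher and Spencer [7] over from the dilution to the time. We then treat strong dilution with scattered thresholds, where we show that the clusters at time $t$ behave as percolation clusters at the density

$$p_t=\tfrac12-\big(\tfrac12-p\big)\big[1-(t/t_c)^{4m}\big]. \qquad (3)$$

The number $m$ describes the lower tail of the thresholds, and $m=1$ for a Gaussian.

The broken bonds are not an independent extra dilution. A vacancy overloads the bonds beside it and shields those in line with it, so the damage is correlated with the clusters and is not monotone in the dilution. The differential inequalities of Aizenman and Grimmett [8] compare such a rule with a change of $p$ only up to a constant factor. That is not enough to determine an exponent in $t_c-t$. Camia [9] proved universality for monotone rules that leave the threshold unchanged, whereas here the shift of the threshold drives the transition. We identify the exact constant. It is the mean damage rate of a bond that separates two large clusters.

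# 2. MODEL AND METHOD

The network is an $N\times N$ square lattice of unit masses, with energy

$$V=\frac a2\sum_e g_e(\ell_e-1)^2+\frac b2\sum_{e\perp e'}g_eg_{e'}(\theta_{ee'}-\pi/2)^2,\qquad a>0,\ b\ge0. \qquad (4)$$

Here $\ell_e$ is the length of bond $e$, and $g_e$ is 1 or 0 as the bond is intact or cut. The second sum is over adjacent perpendicular bonds. The lattice starts at rest with spacing $\ell=1+l$, $l>0$, in a fixed periodic box. Each bond is removed independently with probability $p$, and the sites then follow Newton's equations. A run is stopped if the forces become undefined, which cannot happen at short times.

A bond is cut for good when its length reaches $\ell+h_e$. The margins $h_e>0$ are independent, with a common distribution function $G$. In [5], $l=0.1$ and $h_e\equiv0.1$. We call the thresholds *scattered* if

$$G(x)\sim fx^m\quad(x\downarrow0)\qquad\text{for some } f,m>0. \qquad (5)$$

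Gaussian breaking lengths of any width satisfy (5) with $m=1$, once the bonds that fail at $t=0$ are counted in $p$. So does the law of [5] with any small fraction of its margins made uniform on $(0,0.1)$.

As in [5] we work on the dual lattice. An edge is *open* if the bond that it crosses is cut, and the mass of a cluster is its number of sites. The open edges at time $t$ form $\omega(t)$. The infinite network means any limit point, as $N\to\infty$, of the joint law of the disorder and the breaking times. Our estimates on the motion are local, uniform in $N$ and have slack in $t$, so they hold for every such limit. Its critical time $t_c$ is the infimum of the times at which an infinite cluster has positive probability.

We use some facts about independent bond percolation, whose observables carry the subscript $B$. Let $B_R=[-R,R]^2$, and let $A(r,R)$ consist of the edges of $B_R$ not in $B_r$. Let $\alpha_1(r,R)$, $\alpha_4(r,R)$ and $\alpha_6(r,R)$ be the probabilities, at density $1/2$, that at least one, two and three distinct clusters of $A(r,R)$ cross it. Put $\alpha_j(R)=\alpha_j(1,R)$. The sign $\asymp$ means equality up to constant factors. Empty annuli and annuli of bounded size are ignored, which changes only constants.

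**(P1)** [10–12] One has $\alpha_j(r,R)\asymp\alpha_j(r,r')\alpha_j(r',R)$ for $r\le r'\le R$, and

$$\alpha_1\ge c(r/R)^{1/2},\qquad c(r/R)^{2-c}\le\alpha_4\le C(r/R)^{1+c},\qquad \alpha_6\le C(r/R)^2 .$$

**(P2)** [10,11] The characteristic length $L=L(\varepsilon)$ at density $\frac12\pm\varepsilon$ satisfies $\varepsilon L^2\alpha_4(L)\asymp1$. At densities $\frac12+O(\varepsilon)$ and on scales $O(L)$, the Russo–Seymour–Welsh (RSW) bounds hold and one-arm probabilities are $\asymp\alpha_1$. At density $\frac12-\varepsilon$,

$$\xi_B\asymp L,\qquad \chi_B\asymp L^2\alpha_1(L)^2,\qquad s_{c,B}\asymp L^2\alpha_1(L),$$

and the annulus $A(r,R)$ is crossed with probability at most

$$C(1+r/L)\,e^{-c(R-r)/L}. \qquad (6)$$

The same bound holds for paths of intact bonds at density $\frac12+\varepsilon$.

**(P3)** As $R/r\to\infty$, $\alpha_1=(r/R)^{5/48+o(1)}$ and $\alpha_4=(r/R)^{5/4+o(1)}$. These values follow from (P1) and the convergence of interfaces to SLE$_6$ [13]. For the square lattice that convergence is proved in the recent preprint [14]. We use (P3) only for the numerical values in the Corollary.

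By (P1) and (P2), for $1/L\le\rho\le1$,

$$\varepsilon\sum_{x\in B_{\rho L}}\alpha_4(|x|)\le C\varepsilon(\rho L)^2\alpha_4(\rho L)\le C\rho^c. \qquad (7)$$

# 3. RESULTS

## A. A bound at any dilution

Let $T_N$ be the first time at which a vacancy cluster spans the sample. This is how $t_c$ is located in [5]. Following [7], we use the finite-size form of (2). We say that $p$ has *exponent at most $\nu$* if $N^{1/\nu}(T_N-t_c(p))$ is bounded in probability for some finite number $t_c(p)$.

**Theorem 1.** *Let $a,b,l$ and $G$ be arbitrary. In particular they may be those of [5].*

*(a) The times $t_c(p)$ of the dilutions with exponent at most $\nu$ form a set of Hausdorff dimension at most $\nu$. Hence $\nu\ge1$ if these dilutions fill an interval on which $t_c$ is continuous and not constant.*

*(b) Let the logarithms of the masses be independent Gaussians of variance $\sigma^2>0$, however small. Then $P(t<T_N\le\lambda t)\le N\sigma^{-1}\log\lambda$ for all $t>0$ and $\lambda>1$. Hence no $p$ with $t_c(p)>0$ has exponent at most $\nu$ for any $\nu<1$.*

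*Proof.* (a) Each such dilution lies in some set $E_j$, defined as the set of $p\in[1/j,1-1/j]$ for which

$$P_p\big(|T_N-t_c(p)|\le jN^{-1/\nu}\big)\ge\tfrac34\qquad\text{for all }N\ge j .$$

There are $2N^2$ bonds. By Pinsker's inequality, the laws of the disorder at $p$ and $p'$ are within total variation distance $N|p-p'|/\sqrt{p(1-p)}$.

For nearby $p,p'\in E_j$, take $N=\lfloor c_j/|p-p'|\rfloor\ge j$, with $c_j$ so small that this distance is at most $1/4$. The windows around $t_c(p)$ and $t_c(p')$ then have $P_p$-probabilities at least $3/4$ and $1/2$, so they intersect. Thus

$$|t_c(p)-t_c(p')|\le2jN^{-1/\nu}\le C_j|p-p'|^{1/\nu}.$$

It follows that $t_c(E_j)$ has dimension at most $\nu$, and so does the union over $j$. The image of an interval under a continuous non-constant function has dimension 1.

(b) Multiplying all masses by $\lambda^2$ multiplies $T_N$ by $\lambda$. It shifts $N^2$ Gaussians by $2\log\lambda$, which by Pinsker's inequality changes any probability by at most $N\sigma^{-1}\log\lambda$. Apply this to the event $T_N\le\lambda t$. In particular $T_N$ cannot concentrate in a window of width $o(1/N)$ about a positive time. ∎

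## B. The limit of strong dilution

From now on the masses are equal, the network is infinite, $\varepsilon=\frac12-p$ and $L=L(\varepsilon)$. Let $\mathcal M(r)$ be the mean mass of $\mathcal C\cap B_r$, given that $\mathcal C$ reaches $\partial B_r$.

**Theorem 2.** *Assume (5), and let $\kappa>0$ be the constant defined in (13). As $p\uparrow1/2$, the following hold.*

*(a) The critical time satisfies*

$$t_c(p)\sim\Big(\frac{1-2p}{\kappa f}\Big)^{1/(4m)}. \qquad (8)$$

*(b) There is $\gamma(p)\to0$ such that, uniformly for $0\le t\le(1-\gamma(p))t_c$ and with $p_t$ given by (3),*

$$\frac{\xi(p,t)}{\xi_B(p_t)}\to1,\qquad\frac{\chi(p,t)}{\chi_B(p_t)}\to1,\qquad\frac{s_c(p,t)}{s_{c,B}(p_t)}\to1 .$$

*(c) Uniformly for $t\le2t_c$ and $1\le r\le L$, one has $\mathcal M(r)\asymp r^2\alpha_1(r)$.*

**Corollary.** *Put $u=1-t/t_c$. In the range of (b), $\xi(p,t)/\xi(p,0)\ge c\,u^{-1-c}$, so the exponent is strictly greater than 1. With (P3),*

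$$\frac{\xi(p,t)}{\xi(p,0)}=u^{-4/3+o(1)},\qquad\frac{s_c(p,t)}{s_c(p,0)}=u^{-91/36+o(1)},\qquad\frac{\chi(p,t)}{\chi(p,0)}=u^{-43/18+o(1)},$$

*where $o(1)\to0$ as $u\to0$, uniformly for $p$ near $1/2$. In the range of (c), $\mathcal M(r)=r^{91/48+o(1)}$ as $r\to\infty$.*

*Proof of the Corollary.* We have $\frac12-p_t\asymp\varepsilon u$. By (P1) and (P2), the length $L'=L(\frac12-p_t)$ obeys $u(L'/L)^2\alpha_4(L,L')\asymp1$. By Theorem 2, the three ratios are comparable to $L'/L$, $(L'/L)^2\alpha_1(L,L')$ and $(L'/L)^2\alpha_1(L,L')^2$. Now insert (P1) or (P3). ∎

The rest of this section proves Theorem 2.

## C. The motion at short times

Let $n_i$ be the sum of the unit lattice vectors from site $i$ along its intact bonds at $t=0$. Let $\Phi$ be the Hessian of $V$ at that moment. Take a horizontal bond $e=\langle ij\rangle$, with $j$ to the right of $i$. If either collinear neighbour of $e$ is missing, put $w_e=0$. Otherwise put

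$$w_e=\max\Big\{0,\ \frac{al}{24}\big[(\Phi n)_i-(\Phi n)_j\big]_x+\frac{(al)^2}{8\ell}(n_j-n_i)_y^2\Big\}, \qquad (9)$$

evaluated with $e$ present. Vertical bonds are treated by rotation. Thus $w_e$ takes finitely many values and depends only on the other bonds within distance 3 of $e$.

**Lemma 1.** *There are constants $t_0$ and $C$ such that, for $t\le t_0$, every intact bond has $\ell_e-\ell\le Ct^4$. If no other bond within distance 3 of $e$ has broken, then until $e$ breaks*

$$\max_{t'\le t}\,(\ell_e(t')-\ell)=w_et^4+O(t^6).$$

*Proof.* While all displacements $u_i$ are below $1/10$, the forces are smooth and bounded. Hence $u_i=O(t^2)$ up to a fixed time $t_0$, whichever bonds break. The bending forces vanish at $u=0$. So $\ddot u_i=al\,n_i(t)+O(t^2)$, where $n_i(t)$ is computed from the bonds intact at time $t$.

Let $g',g''$ be the current values of $g$ on the collinear neighbours of $e$. While $e$ is intact,

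$$(\ddot u_j-\ddot u_i)_x=al(g'+g''-2)+O(t^2)\le Ct^2, \qquad (10)$$

$$\ell_e-\ell=(u_j-u_i)_x+\frac{(u_j-u_i)_y^2}{2\ell}+O(t^6). \qquad (11)$$

These give the first claim. They also show that $\ell_e\le\ell$ for small $t$ if a collinear neighbour is missing from the start.

If nothing has broken nearby, every site $k$ acting on $i$ or $j$ has $u_k=al\,n_kt^2/2+O(t^4)$. Linearising the force and integrating twice gives

$$u_i=\frac{al}{2}n_it^2-\frac{al}{24}(\Phi n)_it^4+O(t^6),$$

and likewise for $j$. Substitution in (11) gives (9). ∎

For example, let $e$ be the only intact bond across a straight vertical crack, with all other nearby bonds present. The two vertical neighbours of each end of $e$ accelerate away from the crack. Each pulls on that end with transverse stiffness $al/\ell+3b/\ell^2$, the 3 being the number of corners that contain the joining bond. Hence

$$w_e=\frac{al}{6}\Big(\frac{al}{\ell}+\frac{3b}{\ell^2}\Big)>0. \qquad (12)$$

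## D. The surroundings of a pivotal edge

Consider percolation at density $1/2$, and an edge $e$ at the origin. The clusters of $B_K$ partition the sites of $\partial B_K$. Let $\Pi_K$ be the event that switching $e$ changes this partition. Equivalently, with $e$ removed, its ends lie in distinct clusters of $B_K$ that both reach $\partial B_K$. Then $P(\Pi_K)\asymp\alpha_4(K)$.

Let $\mu_K$ be the law of the other edges given $\Pi_K$. Put $\varphi_e=w_e^m$ and

$$\kappa=\lim_{K\to\infty}\mu_K(\varphi_e). \qquad (13)$$

The limiting measure is the four-arm incipient infinite cluster of Damron and Sapozhnikov [15]. We need the following uniform version of the convergence. It is a square-lattice counterpart of the coupling results of Garban, Pete and Schramm [16].

**Lemma 2.** *The limit (13) exists and is positive. Moreover*

$$\Delta(K):=\frac1{\alpha_4(K)}\sup_J\Big|E\big[(\varphi_e-\kappa)\,\mathbf 1\{e\text{ is pivotal for }J\}\big]\Big|\to0,$$

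*where $J$ ranges over the events determined by the partition of $\partial B_K$.*

*Proof.* Let $\mu$ be a weak limit of $\mu_K$ along a subsequence. For now define $\kappa=\mu(\varphi_e)$.

*Step 1: gluing.* Let $r$ be large and $K\ge32r$. Let $E$ depend on $B_r$ and $E'$ on $A(16r,K)$. We claim that $\mu_K(E),\mu_K(E')\ge c_1$ implies $\mu_K(E\cap E')\ge c_2$, where $c_2>0$ depends only on $c_1$.

Let $\Pi'$ be the event that two distinct clusters cross $A(8r,K)$. By independence and (P1),

$$P(E\cap\Pi_{2r})\ge cc_1\alpha_4(r),\qquad P(E'\cap\Pi')\ge cc_1\alpha_4(r,K). \qquad (14)$$

Reveal $B_r$, and follow every interface leaving it until the interface returns or reaches $\partial B_{2r}$. Likewise reveal $A(16r,K)$, and follow the interfaces inwards to $\partial B_{8r}$. These two explorations are independent, and they determine the two events in (14). The unrevealed region is bounded by arcs that are alternately open and intact paths, and that end at the tips of the interfaces. These are the faces of [16] and the petals of [17].

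We use the standard separation estimate, which follows from the half-plane three-arm bound [16,17]. The probability that two interfaces crossing $A(r,2r)$ have tips within $\zeta r$ of each other tends to 0 with $\zeta$, uniformly in large $r$. The same holds in $A(8r,16r)$. These two bad events are independent of $B_r$ and of $A(16r,K)$ respectively. So, for $\zeta=\zeta(c_1)$ small, excluding them reduces the lower bounds in (14) by at most half.

On what remains, four inner arcs of alternating type are connected to $e$, and four outer arcs of alternating type are connected to $\partial B_K$. All tips are $\zeta r$-separated. Assign to each of these eight arcs its clockwise tip. A path of the arc's own type running around that tip, at distance of order $\zeta r$, meets the arc. Join these paths in pairs along four disjoint corridors. By RSW, all this has conditional probability at least $c(\zeta)$, and it produces $\Pi_K$. The claim follows from (P1).

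*Step 2: $\mu$ has trivial tail.* Suppose that a tail event $S$ has $0<\mu(S)<1$. Approximate $S$ by an event $E$ in some large $B_r$. Then approximate its complement by an event $E'$ depending on finitely many edges outside $B_{16r}$. Now $\mu(E\cap E')$ is arbitrarily small, while $\mu(E)$ and $\mu(E')$ are bounded below. This contradicts Step 1.

Let $\mathcal F_r$ be generated by the edges outside $B_r$. By the backward martingale theorem,

$$\mu\big(|\mu(\varphi_e\mid\mathcal F_r)-\kappa|\big)\to0\qquad(r\to\infty). \qquad (15)$$

*Step 3: uniformity in $J$.* Take $5<r<r'<K$, and let $\Gamma$ be the event that exactly two clusters cross $A(r,r')$. By (P1), $\mu_K(\Gamma^c)\le C(r/r')^c$.

On $\Gamma$, the edges of $B_r$ affect the partition of $\partial B_{r'}$ only through whether they join these two clusters. Hence on $\Gamma$

$$\mathbf 1\{e\text{ is pivotal for }J\}=\mathbf 1_{\Pi_{r'}}\,I,$$

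where $I$ is an $\mathcal F_r$-measurable indicator. This includes $\mathbf 1_{\Pi_K}$ itself, by taking for $J$ the event that the number of blocks is even.

Let $\psi$ be the mean of $\varphi_e$ given $\Pi_{r'}$ and the edges of $A(r,r')$. It follows that, on $\Gamma$, $\psi$ is the conditional mean of $\varphi_e$ given $\mathcal F_r$ and pivotality, for every $J$ and $K$. Since $\psi$ is a local function, $\psi=\mu(\varphi_e\mid\mathcal F_r)$ on $\Gamma$ as well. Pivotality for $J$ implies $\Pi_K$, so

$$\Delta(K)\le C\mu_K(|\psi-\kappa|\mathbf 1_\Gamma)+C(r/r')^c .$$

Let $K\to\infty$ along the subsequence, then $r'\to\infty$, then $r\to\infty$. By (15), $\Delta(K)\to0$ along the subsequence.

For $K'>K$, conditioning on $A(K,K')$ gives $\Delta(K')\le C\Delta(K)$. So $\Delta\to0$ along all integers. The parity event then shows that the limit (13) exists.

Finally, on $\Pi_K$ one can rewire the interior of a fixed box so that the two open arms reach $e$ as a straight line, with no other open edge nearby. The pattern of (12) therefore has $\mu_K$-probability bounded below, and $\kappa>0$. ∎

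## E. Comparison with independent percolation

Define $t_*$ by $(1-p)\kappa ft_*^{4m}=\varepsilon$. Let $t$ and $y\ge0$ depend on $p$, with $t/t_*$ and $y$ both tending to a finite $y_0$. Constants may depend on $y_0$ but not on $p$. Put

$$\delta=\frac{\varepsilon y^{4m}}{(1-p)\kappa},\qquad\text{so that}\qquad ft^{4m}=\delta+o(\varepsilon).$$

Give each edge two independent uniform variables $X_e,U_e$. The edge is open initially if $X_e\le p$, and its margin satisfies $h_e\le x$ exactly when $U_e\le G(x)$. For $0\le\theta\le1$, define a configuration $\omega^\theta$ by

$$e\text{ is open in }\omega^\theta\iff X_e\le p\ \text{ or }\ U_e\le\delta\big[(1-\theta)\varphi_e+\theta\kappa\big].$$

Then $\omega^1$ is independent percolation of density $p+\varepsilon y^{4m}$.

Call $e$ *weak* if $U_e\le W\varepsilon$, where $W$ is a large constant. By Lemma 1 and (5), only weak bonds break by time $t$. Moreover, there is $\varepsilon_1=o(\varepsilon)$ with the following property. An initially present weak bond with no other weak bond within distance 3 has broken if $U_e<\delta\varphi_e-\varepsilon_1$, and has not broken if $U_e>\delta\varphi_e+\varepsilon_1$.

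Call a weak edge *doubtful* if another weak edge lies within distance 3, or if $|U_e-\delta\varphi_e|\le\varepsilon_1$. This has probability $o(\varepsilon)$. Obtain $\omega^+$ and $\omega^-$ from $\omega^0$ by opening and by closing all doubtful edges. Both have a bounded range of dependence, and

$$\omega^-\subseteq\omega(t)\subseteq\omega^+. \qquad (16)$$

Call $e$ *gray* if it is weak or $p<X_e\le\frac12$. Edges are gray independently, with probability $O(\varepsilon)$. Call a configuration *admissible* if it agrees with the critical configuration $\{X_e\le\frac12\}$ off the gray edges. All the configurations above are admissible. The smallest and largest admissible ones, $\eta^-$ and $\eta^+$, are independent percolations of density $\frac12+O(\varepsilon)$.

Let $\beta(r,R)$ be the probability that *some* admissible configuration has two distinct clusters crossing $A(r,R)$. The next lemma adapts the stability argument of [18].

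**Lemma 3.** *For each $M$ there is $C_M$ such that $\beta(r,R)\le C_M\alpha_4(r,R)$ whenever $R\le ML$.*

*Proof.* Take an admissible configuration with two crossing clusters. Reset the gray edges of $A(2r,R/2)$ to their critical values, one at a time. If the event survives, the critical configuration has two clusters crossing $A(2r,R/2)$.

Otherwise, switching some gray edge $x$ changes the number of crossing clusters. With $x$ removed, its ends then lie in distinct clusters, each meeting a boundary of $A(r,R)$. Considering three disjoint annuli, the middle one centred at $x$, we get

$$\beta(r,R)\le\alpha_4(2r,R/2)+C\varepsilon\sum_{x\in A(2r,R/2)}\beta(r,|x|/2)\,\beta(1,|x|/4)\,\beta(2|x|,R).$$

We prove $\beta\le C_0\alpha_4$ for $R\le\rho L$, by induction upwards in $R$ and, for fixed $R$, downwards in $r$. For $R\le8r$ it holds if $C_0$ is large. Otherwise, by (P1) and (7), the right side is at most $(C_1+C_2C_0^3\rho^c)\,\alpha_4(r,R)$. Taking $C_0\ge2C_1$ and then $\rho$ small closes the induction.

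For $\rho L<R\le ML$, use $\beta(r,R)\le\beta(r,\rho L)$ and (P1). ∎

Fix $M\ge1$ and $M'\ge10M$. We consider two kinds of event $H$, each with a region $\Lambda$ and a scale $Z$.

1. $H$ is the event that $x_0,\dots,x_k$ lie in one cluster, where $k=1$ or $2$. The points are in $B_{ML}$, at mutual distances at least $L/M$. Here $\Lambda=B_{M'L}$ and $Z=\alpha_1(L)^{k+1}$.
2. $H$ is the event that an open path crosses $A(ML,4ML)$, or the event that an intact path does. Here $\Lambda=A(2ML,3ML)$ and $Z=1$.

Choose one of $\eta^\pm$. Write $[\omega]$ for the configuration equal to $\omega$ in $\Lambda$ and to the chosen one outside.

**Lemma 4.** *As $p\uparrow1/2$, uniformly in the points, $P([\omega^\pm]\in H)=P([\omega^1]\in H)+o(Z)$.*

*Proof.* For $e\in\Lambda$, let $d$ be the smaller of $L/(10M)$ and the distance from $e$ to the points $x_i$, if there are any. Suppose that $e$ is pivotal for $H$ in an admissible configuration. Then, for $K\le d/2$, the following event $Q_e(K)$ occurs.

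- Some admissible configuration has two distinct clusters crossing the annulus of radii $K$ and $d/2$ about $e$.
- In case 1, $\eta^+$ crosses the annuli of radii $(1,d/4)$ and $(2d,L/(10M))$ about each $x_i$.

All these annuli are disjoint. By Lemma 3, (P1) and (P2),

$$P(Q_e(K))\le CZ\alpha_4(K,d). \qquad (17)$$

Fix a small $\rho$. Call $e$ *near* if $d\le\rho L$, and *far* otherwise. By (7) and (P2),

$$\varepsilon\sum_{\rm near}P(Q_e(1))\le C\rho^cZ,\qquad\varepsilon\sum_{\rm far}\alpha_4(d)\le C_\rho. \qquad (18)$$

*From $\omega^\pm$ to $\omega^0$.* Switch the doubtful edges of $\Lambda$ one at a time. If $H$ changes, one of them is pivotal in an admissible configuration. A near edge is gray with probability $O(\varepsilon)$, independently of $Q_e(1)$. A far edge is doubtful with probability $o(\varepsilon)$, independently of $Q_e(5)$. By (17) and (18), the probability of $H$ changes by at most $(C\rho^c+o(1))Z$.

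*From $\omega^0$ to $\omega^1$.* Given all the $X_e$ and the variables outside $\Lambda$, the edges of $\omega^\theta$ in $\Lambda$ are independent. Russo's formula gives

$$\Big|\frac{d}{d\theta}P([\omega^\theta]\in H)\Big|=\delta\,\Big|\sum_{e\in\Lambda}E\big[(\varphi_e-\kappa)\,\mathbf 1\{X_e>p\}\,\mathbf 1\{e\text{ is pivotal for }H\}\big]\Big|. \qquad (19)$$

The near edges contribute at most $C\rho^cZ$. For a far edge, fix a large $K$ and centre the boxes at $e$. The event that $B_{K+5}$ contains a gray edge other than $e$ has probability $O_K(\varepsilon)$, independently of $Q_e(K+5)$. So it contributes $O_K(\varepsilon)Z\alpha_4(d)$ to the expectation.

On the complementary event, condition on all variables outside $B_K$. This fixes $[\omega^\theta]$ outside $B_K$, because $\varphi$ has range 3 and the collar has no gray edge. So $H$ becomes an event determined by the partition of $\partial B_K$. For intact paths this uses planar duality.

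The edges of $B_K$ other than $e$ are in their initial states. They are independent of each other and of $X_e$, with density $\frac12+O(\varepsilon)$. By Lemma 2, the conditional expectation is at most $\Delta(K)\alpha_4(K)+O_K(\varepsilon)$ in modulus. It vanishes unless $Q_e(K+5)$ occurs.

By (17) and (P1), the whole term for $e$ is at most $C(\Delta(K)+O_K(\varepsilon))Z\alpha_4(d)$. So (19) is at most

$$\big[C\rho^c+C_\rho\big(\Delta(K)+O_K(\varepsilon)\big)\big]Z,$$

uniformly in $\theta$. Let $\varepsilon\to0$, then $K\to\infty$, then $\rho\to0$. ∎

## F. Proof of Theorem 2

*(a)* Let $y_0<1$. Then $\omega^1$ is subcritical, with characteristic length $\asymp L$. Apply Lemma 4 with $\eta^+$ outside $\Lambda$:

$$P\big(\omega^+\text{ crosses }A(ML,4ML)\big)\le P\big(\omega^1\text{ crosses }A(2ML,3ML)\big)+o(1).$$

By (6), the right side is as small as we wish for $M$ large and $p$ near $1/2$. Since $\omega^+$ has a bounded range of dependence, Peierls' argument for blocks of side $ML$ shows that $\omega^+$ also satisfies (6). By (16), $\omega(t)$ has no infinite cluster.

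Let $y_0>1$. The same argument, with $\eta^-$ outside $\Lambda$, gives (6) for the intact paths of $\omega^-$. Only finitely many intact circuits then surround the origin, so $\omega(t)$ has an infinite cluster. Since $\omega(t)$ increases with $t$, we conclude that $t_c/t_*\to1$. This is (8).

*(b)* By (a) we may take $y=t/t_c$, so that $\omega^1$ has density $p_t$. Let $y_0<1$. Write $\tau$ and $\tau_B$ for the probabilities that $x_0=0,x_1,\dots,x_k$ lie in one cluster of $\omega(t)$ and of $\omega^1$.

First take the points as in case 1. By (16), $\tau$ lies between $P([\omega^-]\in H)$ with $\eta^-$ outside and $P([\omega^+]\in H)$ with $\eta^+$ outside. Lemma 4 replaces $\omega^\pm$ by $\omega^1$ in both bounds.

The events $[\omega^1]\in H$ and $\omega^1\in H$ can differ only if $\omega^1$ crosses $A(2ML,M'L)$ and each $x_i$ has an $\eta^+$-arm of length $L/(10M)$. This has probability at most $C_MZe^{-cM'}$. Since $M'$ is arbitrary,

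$$\tau-\tau_B=o(Z)\qquad\text{uniformly, for each fixed }M. \qquad (20)$$

Now take arbitrary points. Let $D=\max_i|x_i|$, and let $d_i$ be the larger of 1 and the distance from $x_i$ to the nearest other point. A connection requires an $\eta^+$-arm of length $\min(d_i,L)/3$ at each $x_i$. If $D>100L$, it also requires an $\omega^+$-crossing of an annulus about 0 of width $D/3$, which can be chosen away from these arms. By independence, (6) and (P1),

$$\tau,\ \tau_B\le CZ\,e^{-cD/L}\prod_{i=0}^k(1+L/d_i)^{1/2}. \qquad (21)$$

For $k=1,2$, the right side of (21) is an integrable function of $(x_1/L,\dots,x_k/L)\in\mathbb R^{2k}$. It remains so after multiplication by $|x_1/L|^2$.

The quantities $\chi$, $\chi\xi^2$ and $\chi s_c$ are the sums of $\tau|x_1|^j$ with $(k,j)=(1,0)$, $(1,2)$ and $(2,0)$. By (20), (21) and dominated convergence, each differs from its percolation value by $o(L^{2k+j}Z)$. By (P2), that value is $\asymp L^{2k+j}Z$. So the three ratios in (b) tend to 1.

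This holds whenever $t/t_c$ has a limit below 1, hence uniformly for $t/t_c$ in compact subsets of $[0,1)$. A diagonal argument supplies $\gamma(p)$.

*(c)* For $t\le2t_c$, one choice of $W$ gives $\eta^-\subseteq\omega(t)\subseteq\eta^+$. For both $\eta^\pm$ and $r\le L$, (P2) and the usual RSW gluing give

$$P(0\leftrightarrow\partial B_r)\asymp\alpha_1(r),\qquad\sum_{x\in B_r}P(0\leftrightarrow x,\ 0\leftrightarrow\partial B_r)\asymp r^2\alpha_1(r)^2 .$$

The events are increasing, so the same estimates hold for $\omega(t)$. The ratio of the second quantity to the first is $\mathcal M(r)$. ∎

# 4. CONCLUSIONS

In the strongly diluted network with scattered thresholds, fracture advances the effective density according to (3). The elastic constants and the stress concentration enter only through the number $\kappa$, which sets the critical time (8). The exponents are those of percolation,

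$$\nu=4/3,\qquad z=91/36,\qquad d_f=91/48,$$

for every strain, every bending stiffness and every threshold law obeying (5). They confirm the relation $z=\nu d_f$ and the value of $d_f$ found in [5], but not the values of $\nu$ and $z$. The comparison with percolation, formula (8) and the inequality $\nu>1$ do not depend on the preprint [14].

Some cases remain open. Theorem 2 does not cover a strictly single threshold, or a fixed dilution such as $p=0.4$. At fixed $p$ it also omits the window $1-t/t_c<\gamma(p)$, although the range it does cover spans a diverging number of decades as $p\to1/2$. In these cases we have only Theorem 1. It shows that $\nu=0.83$ cannot be a common asymptotic finite-size exponent on any interval where $t_c(p)$ is continuous and not constant. It also shows that, with arbitrarily weak log-normal disorder in the masses, this value cannot occur at any dilution with $t_c>0$.
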